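\documentclass{amsart}
\usepackage{amssymb, amsmath, url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\inte}{\mathsf{int}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\Iso}{\mathsf{Iso}}
\newcommand{\Col}{\mathsf{Col}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\BP}{\mathsf{BP}}
\newcommand{\Sep}{\mathsf{Sep}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\WW}{\mathsf{W}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PPP}{\mathbb{P}}
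\newcommand{\RRR}{\mathbb{R}}
\newcommand{\ZZZ}{\mathbb{Z}}
\newcommand{\re}{\mathord{\upharpoonright}}

\begin{document}

\title{On the exact scope of the Effros theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A separable metrizable group is Effros if its continuous transitive actions on non-meager separable metrizable spaces are all micro-transitive. Medini proved that all groups are Effros when all sets of reals have the Baire property, that $\AC$ yields a counterexample, and that $\mathsf{V=L}$ yields a coanalytic one. We find the optimal hypotheses, by proving the following in $\mathsf{ZF}+\mathsf{DC}$:
\begin{itemize}
\item Every group is Effros iff every set of reals has the Baire property,
\item Every coanalytic group is Effros iff every $\bS^1_2$ set has the Baire property.
\end{itemize}
For the second equivalence, the counterexample can always be taken to be the graph of a discontinuous homomorphism between abelian groups. Assuming the consistency of an inaccessible cardinal, we show that neither abelian groups nor discontinuous homomorphisms suffice for the first.
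\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{section_introduction}

Our base theory is $\mathsf{ZF}+\mathsf{DC}$. As usual, $\AC$ and $\AD$ stand for the axioms of Choice and Determinacy. The word \emph{space} will mean separable metrizable space, the word \emph{group} will mean separable metrizable topological group, and every action will be continuous.

The theorem of E. G. Effros \cite{effros} is an open mapping principle for group actions. We will use the formulation of F. D. Ancel \cite{ancel}, together with a term introduced by A. Medini \cite{medini}.

\begin{definition}
An action of a group $G$ on a space $X$ is \emph{micro-transitive} if $x$ lies in the interior of $Ux$ whenever $x\in X$ and $U$ is a neighborhood of the identity. The group $G$ is \emph{Effros} if all its transitive actions on non-meager spaces are micro-transitive.
\end{definition}

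Effros showed that Polish groups have this property, and J. van Mill \cite{van_mill} extended the result to analytic groups (for non-separable versions, see \cite{ostaszewski}). Beyond the analytic groups, the best result known to us is the following (see \cite[Corollaries 3.2, 4.4 and 6.3]{medini}). Here $\BP$ is the statement that all sets of reals have the Baire property, which follows from $\AD$.

\begin{theorem}[Medini]\label{theorem_medini}
If $\BP$ holds then all groups are Effros. If $\AC$ holds then some group is not Effros. If $\mathsf{V=L}$ then some coanalytic group is not Effros.
\end{theorem}

Both counterexamples rely on much more than a failure of the Baire property: the first comes from a Hamel basis, and the second from a transfinite recursion that exhausts all the reals. Moreover, Theorem \ref{theorem_medini} does not tell in which models of $\mathsf{ZFC}+\mathsf{V\neq L}$ there is a coanalytic counterexample. Our two main results replace $\AC$ and $\mathsf{V=L}$ by hypotheses that are necessary as well as sufficient. Recall that a group is \emph{precompact} if it is a subgroup of a compact group, and \emph{Boolean} if each element is its own inverse.

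\begin{theorem}\label{theorem_all}
The following conditions are equivalent:
\begin{enumerate}
\item Every set of reals has the Baire property,
\item Every group is Effros,
\item Every precompact group is Effros.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{theorem_coanalytic}
The following conditions are equivalent:
\begin{enumerate}
\item Every $\bS^1_2$ set of reals has the Baire property,
\item Every $\bS^1_2$ group is Effros,
\item Every coanalytic group is Effros,
\item Every coanalytic precompact group is Effros,
\item Every coanalytic Boolean group is Effros,
\item Every homomorphism with coanalytic graph from a non-meager group to a group is continuous,
\item Every continuous homomorphism from a coanalytic group onto a non-meager group is open.
\end{enumerate}
\end{theorem}

In both theorems, the fact that (1) implies the other conditions follows readily from \cite{medini}. The converses are new. They show, for instance, that a coanalytic non-Effros group exists whenever there are no Cohen reals over $\LL$, and also after adding Cohen reals to $\LL$.

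We will also obtain an exact result at every projective level: all $\bP^1_n$ groups are Effros iff disjoint $\bS^1_{n+1}$ sets can always be separated by a set with the Baire property (see Theorem \ref{theorem_levels}). For $n\geq 2$, we can show that this separation property is equivalent to the Baire property of $\bS^1_{n+1}$ sets only under a uniformization hypothesis (see Proposition \ref{proposition_uniformization}), and we do not know whether that hypothesis is needed.

The counterexamples of \cite{medini} are abelian, they are graphs of discontinuous homomorphisms, and they act on Polish spaces. Our last result shows that none of these features can be retained in Theorem \ref{theorem_all}.

\begin{theorem}\label{theorem_model}
If $\mathsf{ZFC}$ is consistent with an inaccessible cardinal, then $\mathsf{ZF}+\mathsf{DC}$ is consistent with the conjunction of the following statements:
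\begin{enumerate}
\item There exists a non-Effros group,
\item Every transitive action of a group on a Polish space is micro-transitive,
\item Every non-meager group is Polish, hence Effros,
\item Every abelian group is Effros,
\item Every homomorphism from a non-meager group to a group is continuous.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{theorem_model} draws on the balanced forcing of P. Larson and J. Zapletal \cite{larson_zapletal}. We point out that models in which $\BP$ fails while all homomorphisms between Polish groups are continuous were already known (see \cite[Section 8]{zapletal}).

\section{Preliminaries and terminology}\label{section_preliminaries}

We follow \cite{kechris} for descriptive set theory and \cite{jech} for constructibility and forcing. The identity of a group will be denoted by $e$, the graph of a function $f$ by $\Gr(f)$, and the closure and interior of a set $S$ by $\overline{S}$ and $\inte(S)$. Every group is a dense subgroup of a Polish group, namely its two-sided completion.

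The symbol $\bG$ will stand either for one of the classes $\bS^1_n$, where $1\leq n<\omega$, or for the class of all subsets of Polish spaces. A space belongs to a class if it is homeomorphic to a set in that class. Each $\bG$ is closed under countable unions, countable intersections, finite products and Borel preimages. Furthermore, if $X$ is in $\bG$ and $f$ maps $X$ continuously into a Polish space, then $f[X]\in\bG$ (see \cite[Theorem 3.8 and Proposition 37.1]{kechris}). In particular, a $\bG$ subset of a Polish group generates a $\bG$ subgroup. By the Lusin-Souslin theorem \cite[Corollary 15.2]{kechris}, a Borel injection between standard Borel spaces maps $\bP^1_n$ sets to $\bP^1_n$ sets. By Kond\^o's theorem, both $\bP^1_1$ and $\bS^1_2$ have the uniformization property (see \cite[Sections 36 and 38]{kechris}).

As in \cite{medini}, a subset of a space $Z$ is \emph{nowhere meager} if it has non-meager intersection with each non-empty open subset of $Z$. When $Y$ is dense or open in $Z$, a subset of $Y$ is meager in $Y$ iff it is meager in $Z$.

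We will write $\BP(\bG)$ to mean that all $\bG$ subsets of Polish spaces (equivalently, of $2^\omega$) have the Baire property, and similarly for other classes. The following weakening is the one that matches the Effros property.

\begin{definition}
Let $\Sep(\bG)$ be the statement that for all disjoint $\bG$ subsets $A$ and $B$ of a Polish space there is a set $S$ with the Baire property such that $A\subseteq S$ and $S\cap B=\varnothing$.
\end{definition}

Considering complementary sets, one sees that
$$
\BP(\bS^1_n)\longrightarrow\Sep(\bS^1_n)\longrightarrow\BP(\bD^1_n),
$$
and that $\Sep(\bG)$ is just $\BP$ when $\bG$ is the class of all sets.

\begin{proposition}\label{proposition_sep}
The following conditions are equivalent:
\begin{enumerate}
\item $\Sep(\bG)$ fails,
\item Some non-empty Polish space has two disjoint nowhere meager $\bG$ subsets,
\item The space $2^\omega$ has two disjoint nowhere meager $\bG$ subsets.
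\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that $A,B\subseteq Z$ witness (1). Let $U_A$ be the union of the open sets whose intersection with $A$ is meager, so that $A\cap U_A$ is meager, and define $U_B$ likewise. If $U_A\cup U_B$ were dense, then $A\cup(U_B\setminus B)$ would differ from $U_B$ by a meager set, and it would separate $A$ from $B$. So $O=Z\setminus\overline{U_A\cup U_B}$ is non-empty, and the subsets $A\cap O$ and $B\cap O$ of $O$ witness (2).

A space as in (2) has no isolated points, hence it has a dense $\mathsf{G}_\delta$ subspace homeomorphic to $\omega^\omega$. Since $2^\omega$ has such a subspace as well, (2) implies (3). Finally, (3) implies (1) because a nowhere meager set with the Baire property is comeager.
\end{proof}

We end this section by quoting two results. The first is \cite[Theorems 3.1 and 3.4]{medini}, and the second can be found in \cite[Theorem 26.20]{jech}.

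\begin{theorem}[Medini]\label{theorem_classics}
Let $\varphi:G\longrightarrow H$ be a homomorphism between groups.
\begin{itemize}
\item If $G$ is non-meager and $\varphi$ is discontinuous, then $\Gr(\varphi)$ is not Effros.
\item If $H$ is non-meager and $\varphi$ is continuous and surjective but not open, then $G$ is not Effros.
\end{itemize}
\end{theorem}

\begin{theorem}[Solovay]\label{theorem_solovay}
The statement $\BP(\bS^1_2)$ holds iff the Cohen reals over $\LL[a]$ form a comeager set for every real $a$.
\end{theorem}

\section{Positive results}\label{section_positive}

The first two results of this section are obtained by isolating what is really used in van Mill's argument (see \cite[Section 3]{van_mill} and \cite[Theorem 4.3]{medini}).

\begin{lemma}[van Mill]\label{lemma_van_mill}
Let $G$ act transitively on a non-meager space $X$, let $x\in X$, and let $U\subseteq G$ be open.
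\begin{enumerate}
\item If $O\subseteq X$ is open and meets $Ux$, then $O\cap Ux$ is non-meager in $X$.
\item If $e\in U$ then $x\in\inte(\overline{Ux})$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $W\subseteq G$ is open and non-empty, then countably many left translates of $W$ cover $G$, so $Wx$ is non-meager. Taking $W=\{g\in U:gx\in O\}$ gives (1). For (2), take an open $W\ni e$ with $W^{-1}W\subseteq U$. As $Wx$ is somewhere dense, $gx\in\inte(\overline{Wx})$ for some $g\in W$. Hence $x\in\inte(\overline{g^{-1}Wx})\subseteq\inte(\overline{Ux})$.
\end{proof}

\begin{theorem}\label{theorem_positive}
Assume $\Sep(\bG)$. Then every group in $\bG$ is Effros.
\end{theorem}
\begin{proof}
Suppose that $G$ is in $\bG$ and acts transitively, but not micro-transitively, on a non-meager space $X$. Fix $x\in X$ and a symmetric open $U\ni e$ such that $x\notin\inte(U^2x)$. By Lemma \ref{lemma_van_mill}(2), there is $z\in\inte(\overline{Ux})\setminus U^2x$, and
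$$
O=\inte(\overline{Ux})\cap\inte(\overline{Uz})
$$
contains $z$. The sets $O\cap Ux$ and $O\cap Uz$ are disjoint and dense in $O$. By Lemma \ref{lemma_van_mill}(1), they are nowhere meager in $O$, hence in any Polish space that contains $O$ densely. They belong to $\bG$, being continuous images of open subsets of $G$. By Proposition \ref{proposition_sep}, this contradicts $\Sep(\bG)$.
\end{proof}

For actions on Polish spaces, weaker assumptions are enough. Given a countable group $\Lambda$ acting on a space $X$, we will call $S\subseteq X$ \emph{$\Lambda$-thick} if there are an open $O\subseteq X$ and $y\in O$ such that $O\cap\Lambda y\subseteq S$. When $X$ is Polish, every non-meager $S$ with the Baire property is $\Lambda$-thick: take a non-empty open $O$ in which $S$ is comeager, and take $y\in O$ outside the meager set $\Lambda(O\setminus S)$.

\begin{lemma}\label{lemma_thick}
Let $G$ act transitively on a non-meager space $X$, and let $\Lambda$ be a countable dense subgroup of $G$. Assume that, for every $x\in X$ and every open $U\ni e$, the cover $\{\lambda Ux:\lambda\in\Lambda\}$ of $X$ has a $\Lambda$-thick member. Then the action is micro-transitive.
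\end{lemma}
\begin{proof}
Thickness is preserved by the elements of $\Lambda$, so all the sets $Ux$ are $\Lambda$-thick. Fix $x\in X$ and a symmetric open $U\ni e$, and set $V=\inte(\overline{Ux})$. By Lemma \ref{lemma_van_mill}(2), it suffices to prove that $V\subseteq U^4x$.

Let $z=gx\in V$. Choose an open $W$ such that $e\in W\subseteq U$, $gWg^{-1}\subseteq U$ and $gWx\subseteq V$. Let $O$ and $y$ witness that $Wx$ is $\Lambda$-thick, and notice that $y\in Wx$. The open set $gO\cap V$ contains $gy$, so it meets $Ux\subseteq U^2y$. Therefore the open set $\{h\in g^{-1}U^2:hy\in O\}$ is non-empty, and it contains some $\lambda\in\Lambda$. Now $\lambda y\in Wx$, which gives $g\lambda y\in gWx\subseteq Uz$. On the other hand, $g\lambda y\in U^2y\subseteq U^3x$. Thus $z\in U^4x$.
\end{proof}

\begin{corollary}\label{corollary_delta}
Assume $\BP(\bD^1_2)$. Then every transitive action of a $\bS^1_2$ group on a Polish space is micro-transitive.
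\end{corollary}
\begin{proof}
The covers in Lemma \ref{lemma_thick} consist of $\bS^1_2$ sets. By uniformization, each of them can be shrunk to a countable partition into $\bS^1_2$ sets, which must then be $\bD^1_2$. One of the pieces is non-meager, hence $\Lambda$-thick.
\end{proof}

After adding $\omega_1$ Cohen reals to $\LL$, the statement $\BP(\bD^1_2)$ holds while $\BP(\bS^1_2)$ fails (see \cite[Chapter 9]{bartoszynski_judah}). So, by Theorem \ref{theorem_coanalytic}, that model has coanalytic non-Effros groups, although no action on a Polish space can witness this.

\section{Non-Effros groups from sets without the Baire property}\label{section_precompact}

The goal of this section is the converse of Theorem \ref{theorem_positive}. A set without the Baire property need not have any symmetry, so we will have to create some. We start with a special case of Oxtoby's theorem on products of Baire spaces \cite{oxtoby}, whose proof we include to make it clear that $\mathsf{DC}$ suffices.

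\begin{lemma}[Oxtoby]\label{lemma_oxtoby}
If $A$ is nowhere meager in a Polish space $Z$, then $A^\omega$ is nowhere meager in $Z^\omega$.
\end{lemma}
\begin{proof}
By a box we will mean a non-empty basic open product in $Z^\omega$. Fix a box $W_0$ and dense open sets $O_k\subseteq Z^\omega$ for $k\in\omega$. For $s\in Z^{<\omega}$, set $O_k^s=\{y\in Z^\omega:s^\frown y\in O_k\}$.

Suppose that a box $W_n$ and $s=(x_0,\ldots,x_{n-1})\in A^n$ are given, with all $O_k^s$ dense. Choose a non-empty open $V_n\subseteq Z$ and a box $W_{n+1}$ such that $V_n\times W_{n+1}\subseteq W_n\cap O_n^s$. By the Kuratowski-Ulam theorem, there is $x_n\in A\cap V_n$ such that all $O_k^{s^\frown x_n}$ are dense. Membership in a box is checked one coordinate at a time, so $(x_m:m\geq n)\in V_n\times W_{n+1}$ for each $n$. Hence $(x_m:m\in\omega)\in A^\omega\cap W_0\cap\bigcap_n O_n$.
\end{proof}

We will call $A\subseteq 2^\omega$ a \emph{tail set} if it is closed under changing finitely many coordinates.

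\begin{lemma}\label{lemma_tail}
If $\Sep(\bG)$ fails, then $2^\omega$ contains two disjoint nowhere meager tail sets that belong to $\bG$.
\end{lemma}
\begin{proof}
Let $A_0$ and $A_1$ be as in Proposition \ref{proposition_sep}(3). The sets
$$
\{x\in(2^\omega)^\omega:x(n)\in A_i\text{ for all but finitely many }n\}
$$
for $i\in 2$ are disjoint members of $\bG$, and they are nowhere meager by Lemma \ref{lemma_oxtoby}. A bijection between $\omega\times\omega$ and $\omega$ turns them into tail subsets of $2^\omega$.
\end{proof}

Let $\Iso$ be the compact group of all isometries of $2^\omega$ with its usual metric, that is, the automorphism group of the tree $2^{<\omega}$.

\begin{lemma}\label{lemma_isometries}
Let $A,B\in\bG$ be disjoint non-empty tail sets. Then $\Iso$ has a subgroup $H\in\bG$ such that both $A$ and $B$ are orbits of $H$.
\end{lemma}
\begin{proof}
Given $x,y\in 2^\omega$, define $h_{x,y}:2^\omega\longrightarrow 2^\omega$ by
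$$
h_{x,y}(z)(k)=
\begin{cases}
z(k)+x(k)+y(k) & \text{if }z\re k=x\re k,\\
z(k) & \text{otherwise,}
\end{cases}
$$
where addition is modulo $2$. Whether the $k$-th coordinate of $z$ gets changed depends only on $z\re k$, so $h_{x,y}\in\Iso$. The permutation that $h_{x,y}$ induces on $2^k$ depends only on $x\re k$ and $y\re k$, so the map $(x,y)\longmapsto h_{x,y}$ is continuous.

We have $h_{x,y}(x)=y$, while every $z\neq x$ is changed in only finitely many coordinates. It follows that, if $(x,y)\in A^2\cup B^2$, then $h_{x,y}[A]=A$ and $h_{x,y}[B]=B$. The group $H$ generated by $\{h_{x,y}:(x,y)\in A^2\cup B^2\}$ is as required.
\end{proof}

There may be no homeomorphism that exchanges $A$ and $B$. However, there is always one that exchanges $A\times B$ and $B\times A$.

\begin{theorem}\label{theorem_precompact}
If $\Sep(\bG)$ fails, then there exists a precompact non-Effros group in $\bG$.
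\end{theorem}
\begin{proof}
Take $A$ and $B$ from Lemma \ref{lemma_tail}, and $H$ from Lemma \ref{lemma_isometries}. The compact group $(\Iso\times\Iso)\rtimes\ZZZ_2$ acts on $2^\omega\times 2^\omega$, with $\Iso\times\Iso$ acting coordinatewise and $\ZZZ_2$ exchanging the coordinates. Its subgroup $G=(H\times H)\rtimes\ZZZ_2$ belongs to $\bG$, and
$$
X=(A\times B)\cup(B\times A)
$$
is an orbit of $G$. By the Kuratowski-Ulam theorem, $A\times B$ is nowhere meager in $2^\omega\times 2^\omega$, so $X$ is a non-meager space. Now $U=H\times H$ is open in $G$, and $Ux=A\times B$ for $x\in A\times B$. This set has empty interior in $X$, since it misses the dense set $B\times A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_all}]
Apply Theorems \ref{theorem_positive} and \ref{theorem_precompact} to the class of all sets.
\end{proof}

\section{A method for lowering the complexity}\label{section_lowering}

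In this section we pass from $\bS^1_{n+1}$ groups to $\bP^1_n$ groups. The general idea, which is to make an object carry its own witnesses, is familiar from other contexts (see for example \cite{tornquist}). Here the witnesses will be stored in a free group, so that no recursion-theoretic coding is needed.

\begin{lemma}\label{lemma_lowering}
Let $1\leq n<\omega$, and let $G$ be a $\bS^1_{n+1}$ subgroup of a Polish group $Q$. Then there are a compact group $K$ and a $\bP^1_n$ subgroup of $Q\times K$ whose projection on $Q$ is $G$.
\end{lemma}
\begin{proof}
For $m\in\omega$, the free group whose basis is the set of binary strings of length $m$ is countable and residually finite. So we can view it as a subgroup of a countable product $K_m$ of finite groups. Set $K=\prod_m K_m$. The map $z\longmapsto(z\re m:m\in\omega)$ is a continuous injection of $2^\omega$ into $K$. Its range freely generates a free group, because finitely many distinct points have distinct restrictions to some $m$.

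Set $Y=Q\times 2^\omega$, let $\pi:Y\longrightarrow Q$ be the projection, and fix a $\bP^1_n$ set $C\subseteq Y$ with $\pi[C]=G$. By the previous paragraph, there is a Borel injection $\iota:Y\longrightarrow K$ whose range freely generates a free group. The set $R$ of reduced group words in the alphabet $Y$ is open in the Polish space $\bigoplus_k(Y\times\{-1,1\})^k$. Substituting $(\pi(y),\iota(y))$ for each letter $y$ defines a Borel map $R\longrightarrow Q\times K$, which is injective since its second coordinate is. The words with all letters in $C$ form a $\bP^1_n$ subset of $R$, so their image is $\bP^1_n$. This image is the group generated by $\{(\pi(y),\iota(y)):y\in C\}$, and it projects onto $G$.
\end{proof}

\begin{theorem}\label{theorem_levels}
Let $1\leq n<\omega$. Then the following conditions are equivalent:
\begin{enumerate}
\item $\Sep(\bS^1_{n+1})$,
\item Every $\bS^1_{n+1}$ group is Effros,
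\item Every $\bP^1_n$ group is Effros,
\item Every precompact $\bP^1_n$ group is Effros.
\end{enumerate}
\end{theorem}
\begin{proof}
In view of Theorem \ref{theorem_positive}, we only need to show that (4) implies (1). If (1) fails, Theorem \ref{theorem_precompact} gives a non-Effros $\bS^1_{n+1}$ subgroup $G$ of a compact group. By Lemma \ref{lemma_lowering}, there are a precompact $\bP^1_n$ group $G'$ and a continuous surjective homomorphism $\rho:G'\longrightarrow G$. Any transitive action of $G$ induces a transitive action of $G'$ through $\rho$, and $\rho^{-1}[U]x=Ux$ for all $U$ and $x$. Hence $G'$ is not Effros.
\end{proof}

\begin{corollary}
Every projective group is Effros iff every projective set of reals has the Baire property.
\end{corollary}
\begin{proof}
Use Theorem \ref{theorem_levels} and the implications displayed in Section \ref{section_preliminaries}.
\end{proof}

\begin{proposition}\label{proposition_uniformization}
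Let $1\leq n<\omega$, and assume that every $\bP^1_n$ subset of $2^\omega\times 2^\omega$ has a $\bS^1_{n+1}$ uniformization. Then $\Sep(\bS^1_{n+1})$ implies $\BP(\bS^1_{n+1})$. In particular, $\Sep(\bS^1_2)$ and $\BP(\bS^1_2)$ are equivalent.
\end{proposition}
\begin{proof}
Assume $\Sep(\bS^1_{n+1})$. Let $A$ be the projection of a $\bP^1_n$ set $C\subseteq 2^\omega\times 2^\omega$, and let $f:A\longrightarrow 2^\omega$ have a $\bS^1_{n+1}$ graph contained in $C$. For each $k$, the sets $\{x\in A:f(x)(k)=0\}$ and $\{x\in A:f(x)(k)=1\}$ can be separated by a set with the Baire property. Replacing these separating sets by open sets that differ from them by meager sets, we obtain a Borel $g:2^\omega\longrightarrow 2^\omega$ such that $\{x\in A:f(x)\neq g(x)\}$ is meager.

The set $A'=\{x:(x,g(x))\in C\}$ is $\bP^1_n$, hence $\bD^1_{n+1}$, so it has the Baire property. Since $A'\subseteq A$ and $A\setminus A'$ is meager, so does $A$. The last assertion follows from Kond\^o's theorem.
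\end{proof}

At this point, we know that conditions (1)--(4) of Theorem \ref{theorem_coanalytic} are equivalent.

\section{A Boolean counterexample under the optimal hypothesis}\label{section_boolean}

The main result of this section is Theorem \ref{theorem_boolean}, which produces a discontinuous homomorphism with coanalytic graph from the mere failure of $\BP(\bS^1_2)$. By Corollary \ref{corollary_delta}, we cannot expect its domain to be Polish. Instead, the domain will be generated by a non-meager independent subset of a suitable Polish Boolean group, where \emph{independent} means linearly independent over the field with two elements.

Set $\Omega=\omega\times 2^{<\omega}$. Given $x\subseteq\Omega$ and $n\in\omega$, we will write
$$
x(n)=\{t:(n,t)\in x\},\qquad x\re n=x\cap(n\times 2^{<\omega}),\qquad\|x\|=\sum_{(m,t)\in x}2^{-m}.
$$
Let $P=\{x\subseteq\Omega:\|x\|<\infty\}$, with symmetric difference (denoted by $+$) as the operation. The invariant metric $\|x+y\|$ is complete and the finite sets are dense, so $P$ is a Polish Boolean group. Notice that $|x(n)|\leq 2^n\|x\|$, hence $x\re n$ is finite for all $x\in P$ and $n\in\omega$.

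We will call $F\subseteq\Omega$ \emph{large} if each $F(n)$ is dense open in $2^{<\omega}$, meaning that it is closed under extensions and contains an extension of every string. Write $F\subseteq^\ast F'$ if $F(n)\subseteq F'(n)$ for all but finitely many $n$. A \emph{chain} will be a family of large sets, any two of which are comparable under $\subseteq^\ast$. Any countably many large sets $F_i$ have a large lower bound $F$, given by $F(n)=\bigcap_{i\leq n}F_i(n)$.

Fix a list $(s_i:i\in\omega)$ of the finite subsets of $\Omega$ in which each appears infinitely often. We will say that $(n,t)\in\Omega$ is a \emph{marker} for $x\in P$ if $s_{|t|}=x\re n$. Given a large set $F$, let $D_F$ consist of those $x\in P$ that satisfy the following conditions:
\begin{itemize}
\item $x\cap F$ is infinite,
\item All but finitely many elements of $x\cap F$ are markers for $x$.
\end{itemize}
The relation $x\in D_F$ is Borel in $(x,F)$. Given a chain $\FF$, set $D_\FF=\bigcup_{F\in\FF}D_F$.

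\begin{lemma}\label{lemma_independent}
If $\FF$ is a chain then $D_\FF$ is independent.
\end{lemma}
\begin{proof}
Let $x_0,\ldots,x_k$ be distinct, with $x_i\in D_{F_i}$ and $F_i\in\FF$. We may assume that $F_0\subseteq^\ast F_i$ for each $i$. Pick $(n,t)\in x_0\cap F_0$ with $n$ so big that the sets $x_i\re n$ are distinct and, for each $i$, we have $F_0(n)\subseteq F_i(n)$ and all elements of $x_i\cap F_i$ with first coordinate $n$ are markers for $x_i$. If $(n,t)\in x_i$, then $x_i\re n=s_{|t|}=x_0\re n$, so $i=0$. Therefore $(n,t)\in x_0+\cdots+x_k$, and this sum is non-zero.
\end{proof}

A \emph{trap} for a family of large sets will be a sequence $(b_j:j\in\omega)$ of finite subsets of $\Omega$ such that $\|b_j\|<2^{-j}$ for each $j$, and each member of the family meets all but finitely many $b_j$. The first requirement implies that $|b_j(n)|\leq 2^n$, and that $n>j$ whenever $(n,t)\in b_j$. In particular, a trap for $\{F\}$ is also a trap for $\{F'\}$ when $F\subseteq^\ast F'$.

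\begin{lemma}\label{lemma_nowhere_meager}
If $\FF$ is a chain with no trap, then $D_\FF$ is nowhere meager in $P$.
\end{lemma}
\begin{proof}
Suppose that $W_0\subseteq P$ is open and non-empty, that $O_k\subseteq P$ is dense open for $k\in\omega$, and that $D_\FF\cap W_0\cap\bigcap_k O_k=\varnothing$. For each $j$, choose a finite $b_j$ with $\|b_j\|<2^{-j}$ in the dense open set $\bigcap_{i,k\leq j}(s_i+O_k)$. Since this sequence is not a trap, some $F\in\FF$ is disjoint from infinitely many $b_j$.

We will construct finite sets $x_0\subseteq x_1\subseteq\cdots$ and open sets $W_k\ni x_k$, beginning with any finite $x_0\in W_0$. Given $x_k$ and $W_k$, pick $j\geq k$ such that $b_j\cap F=\varnothing$, and big enough that
$$
x_k\in\{s_0,\ldots,s_j\},\qquad x_k=x_k\re j,\qquad x_k+b_j\in W_k.
$$
Then $y_k=x_k\cup b_j=x_k+b_j$ belongs to $W_k\cap O_k$. Next, pick $n_k$ such that $y_k=y_k\re n_k$ and the closed ball of radius $2^{-n_k}$ around $y_k$ lies in $W_k\cap O_k$. As $F(n_k)$ contains strings of every sufficiently big length, there is $t_k\in F(n_k)$ with $s_{|t_k|}=y_k$. Set $x_{k+1}=y_k\cup\{(n_k,t_k)\}$, and let $W_{k+1}$ be an open neighborhood of $x_{k+1}$ of diameter at most $2^{-k}$ such that $\overline{W_{k+1}}\subseteq W_k\cap O_k$.

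The points $x_k$ converge in $P$ to $x=\bigcup_k x_k$, and $x\in W_0\cap\bigcap_k O_k$. Everything added after $(n_k,t_k)$ has first coordinate greater than $n_k$, so $x\re n_k=y_k$. Thus each $(n_k,t_k)$ is a marker for $x$. These are exactly the elements of $(x\cap F)\setminus x_0$, hence $x\in D_F$, a contradiction.
\end{proof}

The next proof is modeled on the combinatorial characterizations of the additivity and covering numbers of the meager ideal, which are due to A. W. Miller and T. Bartoszy\'nski (see \cite[Chapter 2]{bartoszynski_judah}).

\begin{lemma}\label{lemma_cohen}
Assume that, for every real $a$, the family of all large sets in $\LL[a]$ has a trap. Then $\BP(\bS^1_2)$ holds.
\end{lemma}
\begin{proof}
Fix a real $a$. By Theorem \ref{theorem_solovay}, we have to find a comeager set of Cohen reals over $\LL[a]$. The assumption will be used twice.

Let $(b_j:j\in\omega)$ be a trap for the large sets in $\LL[a]$, and set
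$$
d(j)=\max\big(\{j+1\}\cup\{|t|:(n,t)\in b_j\}\big).
$$
If $f\in\omega^\omega\cap\LL[a]$ is increasing, then $\{(n,t):|t|\geq f(n)\}$ is large. So, for all but finitely many $j$, there is $n>j$ with $d(j)\geq f(n)\geq f(j)$. Thus $d$ eventually dominates every element of $\omega^\omega\cap\LL[a]$. Set $k_0=0$, $k_{\ell+1}=d(k_\ell)$ and $J_\ell=[k_\ell,k_{\ell+1})$.

\noindent\textbf{Claim.} Let $E\in\LL[a]$ be dense open in $2^{<\omega}$. Then there is $y\in 2^\omega\cap\LL[a,d]$ such that every $x\in 2^\omega$ that agrees with $y$ on infinitely many $J_\ell$ has an initial segment in $E$.

\noindent\textit{Proof of the Claim.} In $\LL[a]$, choose strings $u_k$ such that $s^\frown u_k\in E$ for all $s\in 2^k$. By domination, $k_\ell+|u_{k_\ell}|\leq k_{\ell+1}$ for all but finitely many $\ell$. For these $\ell$, let $y$ begin with a copy of $u_{k_\ell}$ on $J_\ell$, and let $y$ be $0$ everywhere else. $\blacksquare$

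Now let $(c_j:j\in\omega)$ be a trap for the large sets in $\LL[a,d]$. Write $c_j(n)=\{t_{j,n,i}:i<r_{j,n}\}$, where $r_{j,n}\leq 2^n$. Fix a recursive injection $(n,i,m)\longmapsto\langle n,i,m\rangle$ of $\omega^3$ into $\omega$ such that $\langle n,i,m\rangle\geq n$, and define
$$
p_j=\bigcup\{t_{j,n,i}\re J_{\langle n,i,m\rangle}:n,m\in\omega,\ i<r_{j,n}\text{ and }J_{\langle n,i,m\rangle}\subseteq\dom(t_{j,n,i})\}.
$$
Distinct triples give disjoint intervals, so $p_j$ is a finite partial function from $\omega$ to $2$. Its domain contains no number below $j$. Therefore
$$
C=\{x\in 2^\omega:p_j\subseteq x\text{ for infinitely many }j\}
$$
is a dense $\mathsf{G}_\delta$ set. We will show that every $x\in C$ is Cohen over $\LL[a]$.

Let $E$ and $y$ be as in the Claim. The set
$$
F=\{(n,t)\in\Omega:\forall i<2^n\,\exists m\in\omega\,(y\re J_{\langle n,i,m\rangle}\subseteq t)\}
$$
belongs to $\LL[a,d]$. It is large, since any string enters $F(n)$ once it is continued by copying $y$ for long enough. Hence there are infinitely many $j$ such that $p_j\subseteq x$ and $(n,t_{j,n,i})\in F$ for some $n>j$ and $i<r_{j,n}$. For each of them, there is $m$ such that $y\re J_{\langle n,i,m\rangle}\subseteq t_{j,n,i}$, and then $y\re J_{\langle n,i,m\rangle}\subseteq p_j\subseteq x$. Since $\langle n,i,m\rangle>j$, the Claim shows that $x$ has an initial segment in $E$.
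\end{proof}

\begin{corollary}\label{corollary_independent}
If $\BP(\bS^1_2)$ fails, then $P$ has an independent nowhere meager $\bS^1_2$ subset.
\end{corollary}
\begin{proof}
By Lemma \ref{lemma_cohen}, we can fix $a$ such that the large sets in $\LL[a]$ have no trap. Working in $\LL[a]$, for each countable $\alpha$, let $F_\alpha$ be the $<_{\LL[a]}$-least large set that is a $\subseteq^\ast$-lower bound for the $F_\beta$ with $\beta<\alpha$ and for the large sets in $\LL_\alpha[a]$. Then $\FF=\{F_\alpha:\alpha<\omega_1^{\LL[a]}\}$ is a chain. It has no trap, as every large set in $\LL[a]$ lies above one of its members.

Each $\LL_\delta[a]$ is an initial segment of $<_{\LL[a]}$. Hence $F\in\FF$ iff some countable $\LL_\delta[a]$ satisfies $\mathsf{ZF}$ without Power Set together with ``$F=F_\alpha$ for some countable $\alpha$.'' This is $\Sigma_1$ over the hereditarily countable sets, so $\FF$ is $\Sigma^1_2(a)$ by \cite[Lemma 25.25]{jech}. It follows that $D_\FF$ is $\bS^1_2$, and Lemmas \ref{lemma_independent} and \ref{lemma_nowhere_meager} complete the proof.
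\end{proof}

\begin{theorem}\label{theorem_boolean}
If $\BP(\bS^1_2)$ fails, then there exist a non-meager Boolean group $G$ and a discontinuous homomorphism $\varphi:G\longrightarrow 2^\omega$ such that $\Gr(\varphi)$ is coanalytic.
\end{theorem}
\begin{proof}
Let $D$ be given by Corollary \ref{corollary_independent}, and let $G$ be the subgroup of $P$ that it generates. Then $G$ is a non-meager space. Set $Y=P\times 2^\omega$, and let $\pi:Y\longrightarrow P$ be the projection. By Kond\^o's theorem, there is a coanalytic $C\subseteq Y$ that $\pi$ maps bijectively onto $D$.

Fix a Borel injection $\iota:Y\longrightarrow 2^\omega$ with independent range such that $\iota(y)(0)=1$ for all $y$. To obtain one, first inject $Y$ into $2^\omega$, then send $z\in 2^\omega$ to the characteristic function of $\{z\re k:k\in\omega\}$, identifying $2^{<\omega}$ with $\omega$ so that the empty string becomes $0$. Since $D$ is a basis of $G$, there is a unique homomorphism $\varphi:G\longrightarrow 2^\omega$ with $\varphi(\pi(y))=\iota(y)$ for all $y\in C$. It is discontinuous, because $\varphi(x)(0)=1$ on the dense set $D$ while $\varphi(\varnothing)(0)=0$.

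Finally, consider the Borel map
$$
u\longmapsto\sum_{y\in u}(\pi(y),\iota(y))
$$
from the standard Borel space of finite subsets of $Y$ to $P\times 2^\omega$. It is injective by the choice of $\iota$, and it sends the coanalytic set of all finite subsets of $C$ onto $\Gr(\varphi)$. Hence $\Gr(\varphi)$ is coanalytic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_coanalytic}]
Conditions (1)--(4) are equivalent by Theorem \ref{theorem_levels} and Proposition \ref{proposition_uniformization}. Condition (3) trivially implies (5), and it implies (6) and (7) by Theorem \ref{theorem_classics}. Now assume that (1) fails, and take $\varphi:G\longrightarrow 2^\omega$ from Theorem \ref{theorem_boolean}. Then $\varphi$ refutes (6), the group $\Gr(\varphi)$ refutes (5) by Theorem \ref{theorem_classics}, and the projection $\Gr(\varphi)\longrightarrow G$ refutes (7).
\end{proof}

\section{A model with only non-abelian counterexamples}\label{section_model}

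This section is devoted to Theorem \ref{theorem_model}. We will add a generic set of reals to Solovay's model. The conditions with domain $2^\omega\cap\LL[a]$ used below are balanced in the sense of \cite{larson_zapletal}, and Lemma \ref{lemma_steinhaus} is a variant of a preservation theorem of Zapletal \cite[Theorem 8.5]{zapletal}. However, we will argue directly, without assuming that theory.

Let $\kappa$ be inaccessible in $\LL$, and let $\WW$ be an extension of $\LL$ by the L\'evy collapse $\Col(\omega,<\kappa)$. Points of Polish spaces will be treated as reals, and Polish spaces, Polish groups and actions of countable groups on Polish spaces will be coded by reals. Given a real $a$, we will call a set \emph{$a$-definable} if it is definable in $\WW$ from $a$ and ordinals. The following standard facts hold in $\WW$ for all reals $a$ and $b$ (see \cite{solovay} or \cite[Chapter 26]{jech}):
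\begin{enumerate}
\item[(S1)] The cardinal $\kappa=\omega_1$ is inaccessible in $\LL[a]$, and every real lies in an extension of $\LL[a]$ by $\Col(\omega,\lambda)$ for some $\lambda<\kappa$. Such an extension has the form $\LL[a']$ for a real $a'$.
\item[(S2)] For every formula $\phi$ there is a formula $\phi^\ast$, independent of $a$, such that $\WW\vDash\phi(u)$ iff $\LL[a]\vDash\phi^\ast(u)$ for all $u\in\LL[a]$.
\item[(S3)] In a Polish space coded in $\LL[a]$, the points that are Cohen over $\LL[a]$ form a comeager set, on which every $a$-definable set agrees with an open set.
\item[(S4)] If $a\in\LL[b]$ and $g$ is generic over $\LL[b]$ for a poset in $\LL[a]$, then every real in $\LL[a][g]\cap\LL[b]$ belongs to $\LL[a]$.
\end{enumerate}

In $\WW$, let $\PPP$ be the poset of countable partial functions from $2^\omega$ to $2$. Let $\chi:2^\omega\longrightarrow 2$ be $\PPP$-generic over $\WW$, and let $\NN=\LL(\RRR,\chi)$ be the least inner model of $\WW[\chi]$ that contains $\chi$ and all the reals. Since $\PPP$ is $\sigma$-closed, the three models have the same reals. Every element of $\NN$ is definable in $\WW[\chi]$ from $\chi$, a real and an ordinal, and $\NN$ satisfies $\mathsf{ZF}+\mathsf{DC}$ by the usual argument for $\LL(\RRR)$.

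For a set of reals $S\in\NN$, we will always use the name $\dot{S}$ given by such a definition. The relation $p\Vdash x\in\dot{S}$ is then $a$-definable, provided that $\LL[a]$ contains the real parameter. The same applies to sequences of sets of reals in $\NN$.

\begin{lemma}\label{lemma_moving}
In $\WW$, let $\DD\subseteq\PPP$ be non-empty and $a$-definable, and let $R\subseteq 2^\omega$ be countable. Then there is $q\in\DD$ such that $\dom(q)\cap R\subseteq\LL[a]$.
\end{lemma}
\begin{proof}
By (S1), some element of $\DD$ is the value of a $\Col(\omega,\lambda)$-name $\dot{q}\in\LL[a]$, where $\lambda<\kappa$. By (S2), there is $u\in\Col(\omega,\lambda)$ such that $\dot{q}^g\in\DD$ for every $\LL[a]$-generic filter $g\in\WW$ containing $u$. Let $b$ code $a$ and an enumeration of $R$, and take $g\ni u$ generic over $\LL[b]$. Then $q=\dot{q}^g$ is as required by (S4).
\end{proof}

\begin{lemma}\label{lemma_cover}
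In $\NN$, if a countable group $\Lambda$ acts on a non-empty Polish space $X$, then every countable cover of $X$ has a $\Lambda$-thick member.
\end{lemma}
\begin{proof}
We work in $\WW$. Let $p$ force that the sets $\dot{S}_k$ for $k\in\omega$ cover $X$. Choose $a$ such that $\LL[a]$ contains $p$, a code for $X$ and the parameter of the cover. Given $x\in X$, let $p_x\in\LL[a,x]$ be the condition with domain $2^\omega\cap\LL[a,x]$ that extends $p$ by the value $0$.

Some $q\supseteq p_x$ forces $x\in\dot{S}_k$ for some $k$. If an extension of $p_x$ forced $x\notin\dot{S}_k$, then Lemma \ref{lemma_moving}, applied over $\LL[a,x]$ with $R=\dom(q)$, would give such an extension compatible with $q$. Hence $p_x\Vdash x\in\dot{S}_k$. This shows that the $a$-definable sets
$$
T_k=\{x\in X:p_x\Vdash x\in\dot{S}_k\}
$$
cover $X$. They have the Baire property by (S3), so some $T_k$ is $\Lambda$-thick, say $y\in O$ and $O\cap\Lambda y\subseteq T_k$. The conditions $p_x$ are pairwise compatible, so $\bigcup\{p_x:x\in O\cap\Lambda y\}$ is a condition. It extends $p$ and forces $O\cap\Lambda y\subseteq\dot{S}_k$.
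\end{proof}

\begin{lemma}\label{lemma_steinhaus}
In $\NN$, if $S$ is a non-meager subset of a Polish group $Q$, then $SSS$ has non-empty interior.
\end{lemma}
\begin{proof}
We work in $\WW$. Given a condition forcing that $\dot{S}$ is a non-meager subset of $Q$, choose $a$ such that $\LL[a]$ contains that condition, a code for $Q$ and the parameter of $\dot{S}$. Extend the condition to $p\in\LL[a]$ with $\dom(p)=2^\omega\cap\LL[a]$. The set
$$
T=\{x\in Q:\exists q\supseteq p\,(q\Vdash x\in\dot{S})\}
$$
is $a$-definable, and it is non-meager because $p\Vdash\dot{S}\subseteq T$. By (S3), there is a non-empty open $O\subseteq Q$ all of whose Cohen points over $\LL[a]$ belong to $T$. We will show that $p\Vdash OOO\subseteq\dot{S}\dot{S}\dot{S}$.

Let $z\in OOO$ and $p'\supseteq p$, and fix a real $b$ with $a,z,p'\in\LL[b]$. The pairs $(x_0,x_1)\in O\times O$ such that $x_2=x_1^{-1}x_0^{-1}z$ lies in $O$ form a non-empty open set. Choose such a pair that is Cohen over $\LL[b]$. For $i\neq j$, the pair $(x_i,x_j)$ is the image of $(x_0,x_1)$ under a homeomorphism of $Q\times Q$ coded in $\LL[b]$, so $x_i$ is Cohen over $\LL[b,x_j]$. In particular, $x_i\in T$. Set $R_i=2^\omega\cap\LL[a,x_i]$. By (S4), any two of the four countable sets $R_0$, $R_1$, $R_2$ and $\dom(p')$ intersect exactly in $\dom(p)$. Let $R$ be their union.

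Applying Lemma \ref{lemma_moving} over $\LL[a,x_i]$ for $i=0,1,2$ in turn, we find $q_i\supseteq p$ such that $q_i\Vdash x_i\in\dot{S}$ and
$$
\dom(q_i)\cap\Big(R\cup\bigcup_{j<i}\dom(q_j)\Big)\subseteq R_i.
$$
For $j<i$, a point of $\dom(q_i)\cap\dom(q_j)$ lies in $R_i\subseteq R$, hence also in $R_j$, hence in $\dom(p)$. Similarly, $\dom(q_i)\cap\dom(p')\subseteq\dom(p)$. So $p'\cup q_0\cup q_1\cup q_2$ is a condition, and it forces $z=x_0x_1x_2\in\dot{S}\dot{S}\dot{S}$.
\end{proof}

The last ingredient is a theorem of $\mathsf{ZF}+\mathsf{DC}$. Its proof is a standard argument for passing from separate to joint continuity, in the tradition of \cite{montgomery}.

\begin{lemma}\label{lemma_abelian}
If an abelian group $G$ acts transitively on a non-meager space $X$, then $X$ is homeomorphic to a group.
\end{lemma}
\begin{proof}
Fix $o\in X$. Since $G$ is abelian, the formula $go+ho=gho$ defines an abelian group operation on $X$ with neutral element $o$, whose translations are homeomorphisms. So it is enough to check that addition and inversion are each continuous at one point.

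Let $\{V_k:k\in\omega\}$ be a base for $X$, and let $\{B_n:n\in\omega\}$ be a local base at $o$. The sets $E_{k,n}=\{x:x+B_n\subseteq\overline{V_k}\}$ are closed. As $X$ is non-meager, there is a point $x$ that lies on the boundary of none of them. If $x\in V_k$, then $x\in E_{k,n}$ for some $n$, so $x\in\inte(E_{k,n})$ and $\inte(E_{k,n})+B_n\subseteq\overline{V_k}$. Thus addition is continuous at $(x,o)$.

Given an open $V\ni o$, choose a symmetric open $U\ni e$ with $Uo\subseteq V$. Then $Uo\subseteq -V$ as well. If $y\in\overline{Uo}$, then $y+V$ meets $-V$, so $-y\in V+V$. Since $\overline{Uo}$ is a neighborhood of $o$ by Lemma \ref{lemma_van_mill}(2), inversion is continuous at $o$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_model}]
We check the five statements in $\NN$. By genericity, $\chi$ takes both values on every uncountable Borel set. So $\chi^{-1}(0)$ lacks the Baire property, and (1) follows from Theorem \ref{theorem_all}. Statement (2) follows from Lemmas \ref{lemma_thick} and \ref{lemma_cover}.

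A non-meager group $G$ is a dense non-meager subgroup of a Polish group $Q$. By Lemma \ref{lemma_steinhaus}, it is open, hence closed, hence equal to $Q$. This proves (3). Statement (4) follows from Lemma \ref{lemma_abelian}, (3) and (2).

Finally, let $\varphi:G\longrightarrow H$ be a homomorphism with $G$ non-meager. As in \cite[Theorem 3.1]{medini}, let $\Gr(\varphi)$ act on $G$ by $(g,\varphi(g))\cdot x=gx$. This action is micro-transitive by (3) and (2). Therefore $\varphi^{-1}[V]$ is a neighborhood of the identity of $G$ for every neighborhood $V$ of the identity of $H$, which proves (5).
\end{proof}

\end{document}
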